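\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\VR}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Wk}{\mathcal{W}}
\newcommand{\Bk}{\mathcal{B}}
\newcommand{\qf}[1]{\langle#1\rangle}
\newcommand{\pf}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\sw}{\mathsf{sw}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
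\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defis}[lemma]{Definitions}

\title{Excellence for reductive groups and a characterization of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

One calls a field extension $L/F$ \emph{excellent} if the anisotropic
kernel of $q_L$ comes from $F$ whenever $q$ is a quadratic form over
$F$. The basic example is the function field of a smooth conic. It is
due to Arason~\cite{Ara} in characteristic different from~$2$; see also
Rost~\cite{Rost} and \cite[\S29]{EKM}. Parimala, Sridharan and
Suresh~\cite{PSS} passed to hermitian forms. Merkurjev and
Tignol~\cite{MT} then proved excellence in every characteristic for
nonsingular hermitian and generalized quadratic forms over central
simple algebras with involution of the first kind. The analogous notion
for algebraic groups was introduced by Kersten and Rehmann~\cite{KR},
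and Garge~\cite{Garge} studied it for types $G_2$ and $F_4$.

The function field of a conic remains excellent after any extension of
the base field; it is \emph{universally excellent}. In several families
of varieties this property is known to be rare. Izhboldin~\cite{Izh}
showed that an anisotropic quadric has it only if it is defined by a
Pfister neighbor of dimension at most~$4$. Izhboldin and
Karpenko~\cite{IK} showed that a Severi--Brauer variety has it exactly
when its index is not divisible by~$4$. Sivatski~\cite{Siv} showed that
a product of two conics does not have it if the tensor product of the
two quaternion algebras is a division algebra.

This paper has two main results. The first extends the excellence
theorem from forms to \emph{all reductive groups}, in arbitrary
characteristic: if $C$ is a smooth conic over $F$, the anisotropic
kernel of $G_{F(C)}$ is defined over $F$ for every reductive $F$-group
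$G$, and even for every reductive group scheme $G$ over $C$
(Theorem~\ref{thm:groups}). The second says that conics are essentially
the only examples: in characteristic different from~$2$, \emph{the
function field of a smooth projective geometrically integral variety
$X$ is universally excellent if and only if there is a smooth conic $C$
such that each of $X$ and $C$ has a closed point of odd degree over the
function field of the other} (Theorem~\ref{thm:class}). There is no
restriction on the dimension or the geometry of $X$. We do not obtain
this converse in characteristic~$2$.

Reductive groups are treated in \S\ref{sec:conic}, where we also extend
the theorem of \cite{MT} to singular forms and to involutions of any
kind. In \S\ref{sec:kernels} we show that a universally excellent
variety is controlled by the Brauer classes it splits. This reduces the
classification, which is completed in \S\ref{sec:class}, to
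Severi--Brauer varieties and to products of two conics. For the former
we use \cite{IK}. The latter are dealt with in an appendix, because we
need the case left out by \cite{Siv}.

Throughout, conics are smooth and projective and may have rational
points, and reductive groups are connected. We write
$\pf{a_1,\dots,a_n}=\qf{1,-a_1}\otimes\dots\otimes\qf{1,-a_n}$. Standard
facts on quadratic forms that are used without a reference can be found
in \cite{EKM}.

\section{Groups and forms over a conic}
\label{sec:conic}

In this section $F$ is an arbitrary field with separable closure $k$,
and $C$ is a conic over $F$ with function field $L$. Thus
$C_k\simeq\mathbb{P}^1_k$.

\subsection{Reductive group schemes}

We use the Grothendieck--Harder theorem in the following form: a torsor
over $\mathbb{P}^1_k$ under a reductive $k$-group is induced, through a
cocharacter, from the $\mathbb{G}_m$-torsor associated with $\VR(1)$.
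See \cite{Harder}, or \cite[Theorem~1.1 and \S3]{An}; the torsor is
trivial at a rational point because $k$ is separably closed. The
parabolic subgroup in the next proof is the canonical one in the sense
of Behrend~\cite{Beh}.

\begin{prop}
\label{prop:constant}
Let $\G$ be a reductive group scheme over $C$. If $\G_L$ has no proper
parabolic subgroup, then $\G\simeq H\times_FC$ for some reductive
$F$-group $H$.
\end{prop}

\begin{proof}
The group scheme $\G_k$ over $\mathbb{P}^1_k$ is a form of a split
$k$-group $G_0$. The quotient of the automorphism group scheme of $G_0$
by the adjoint group $G_0^{\mathrm{ad}}$ is a constant group scheme
\cite[XXIV]{SGA3}. Torsors under constant groups are trivial on
$\mathbb{P}^1_k$, which is normal and simply connected. So $\G_k$ is the
twist of $G_0$ by a $G_0^{\mathrm{ad}}$-torsor, and this torsor is
induced by a cocharacter $\lambda$. If
$\Lie G_0=\bigoplus\mathfrak g_n$ is the weight decomposition for
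$\lambda$, then
\[
\Lie\G_k=\bigoplus_n\mathfrak g_n\otimes_k\VR(n).
\]
The parabolic subgroup of $G_0$ with Lie algebra
$\bigoplus_{n\geq0}\mathfrak g_n$ is stable under $\lambda$, so it twists
to a parabolic subgroup $\mathcal P\subset\G_k$. The bundle
$\Lie\mathcal P$ is the subsheaf of $\Lie\G_k$ generated by global
sections. It is therefore stable under the Galois group of $k/F$.

Two parabolic subgroups of a reductive group over a field coincide if
their Lie algebras do: over an algebraic closure they share a maximal
torus, and they have the same roots. Hence the generic fiber of
$\mathcal P$ descends to a parabolic subgroup of $\G_L$, which must be
$\G_L$. It follows that $\lambda$ is orthogonal to all the roots. Being a
cocharacter of an adjoint group, it is trivial, and
$\G_k\simeq G_0\times\mathbb{P}^1_k$.

Let $H=\Spec\Gamma(\G,\VR_\G)$. By flat base change, $H_k\simeq G_0$ and
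the canonical map $\G\to H\times_FC$ is an isomorphism over $k$, hence
over $F$. Since $C$ is proper and geometrically integral and $H$ is
affine, the group law of $\G$ comes from a group law on $H$.
\end{proof}

Recall that the (semisimple) \emph{anisotropic kernel} of a reductive
group over a field is the derived group of a Levi subgroup of a minimal
parabolic subgroup.

\begin{thm}
\label{thm:groups}
Let $\G$ be a reductive group scheme over $C$, for instance
$\G=G\times_FC$ with $G$ a reductive $F$-group. There is a reductive
$F$-group $H$ such that the Levi subgroups of the minimal parabolic
subgroups of $\G_L$ are isomorphic to $H_L$. In particular, the
anisotropic kernel of $\G_L$ is defined over $F$.
\end{thm}

\begin{proof}
Let $P\subset\G_L$ be a minimal parabolic subgroup. The scheme of
parabolic subgroups of $\G$ is projective over $C$ \cite[XXVI]{SGA3}, so
$P$ extends to a parabolic subgroup $\mathcal P\subset\G$. The quotient
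of $\mathcal P$ by its unipotent radical is a reductive group scheme over
$C$. Its generic fiber is isomorphic to the Levi subgroups of $P$, and it
has no proper parabolic subgroup because $P$ is minimal. Apply
Proposition~\ref{prop:constant}.
\end{proof}

\subsection{Quadratic and hermitian forms}

The isometry group of a form does not determine its isometry class, and
need not be reductive. We therefore give a separate statement for forms.
The method is that of \cite{MT}, with an inequality of degrees taking the
place of nonsingularity.

Let $A$ be a separable $F$-algebra with an $F$-linear involution
$\sigma$, and let $\varepsilon=\pm1$. For a finitely generated right
$A$-module $M$, let $\sw$ be the operator
$\sw(b)(x,y)=\sigma(b(y,x))$ on sesquilinear forms $M\times M\to A$. Let
$\Fo(M)$ denote either the kernel of $1-\varepsilon\sw$ (hermitian forms)
or its cokernel (generalized quadratic forms). The same definition
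applies to projective modules over $R\otimes_FA$, for $R$ a commutative
$F$-algebra. To $q\in\Fo(M)$ is attached a hermitian form $h$, namely $q$
itself in the first case and $(1+\varepsilon\sw)(q)$ in the second.

A form on a direct sum $N\oplus W$ amounts to its restrictions to $N$ and
$W$ together with the restriction of $h$ to $N\times W$. Consequently, if
$q$ restricts to $0$ on a submodule $N$ and $N^\perp$ is the orthogonal
of $N$ for $h$, then $q|_{N^\perp}$ is the pull-back of a unique form
$q_0$ on $N^\perp/N$. If $N$ is maximal with $q|_N=0$, then $q_0$
vanishes on no nonzero submodule, and we call it an anisotropic kernel
of $q$.

\begin{thm}
\label{thm:forms}
For every $q\in\Fo(M)$, singular or not, every anisotropic kernel of
$q_L$ is extended from a form on an $A$-module.
\end{thm}

\begin{proof}
Let $N\subset M_L$ and $q_0$ be as above. Let $\N\subset\N'$ be the
subbundles of $\M=\VR_C\otimes_FM$ with generic fibers $N$ and $N^\perp$,
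and let $\E=\N'/\N$. Since $A$ is separable, the stalk of each of these
bundles at a closed point $x$ is a projective $\VR_x\otimes A$-module.
Now $\Fo(\E_x)$ is a direct summand of some $\VR_x\otimes\Fo(A^n)$, so the
forms on $\E$ make up a vector bundle $\Fo(\E)$. Restricting $q$ to a
complement of $\N_x$ in $\N'_x$, we see that $q_0$ is regular at $x$. Thus
$q_0$ is a global section of $\Fo(\E)$.

The form $h$ embeds $\M/\N'$ into the $\VR_C\otimes A$-dual of $\N$. As
$A$ is a Frobenius algebra, this dual is isomorphic to the dual vector
bundle $\N^\vee$. The latter is a quotient of the trivial bundle
$\M^\vee$, so all its quotient sheaves have nonnegative degree. Hence
$-\deg\N'=\deg(\M/\N')\leq\deg\N^\vee=-\deg\N$, that is, $\deg\E\geq0$.

Write $\E_k\simeq\bigoplus\VR(n_i)$, and suppose $n=\max n_i$ is positive.
The subbundle $\E^+=\VR(n)\otimes_kM'$, where $M'=\Hom(\VR(n),\E_k)$, is
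stable under $A$ and under the Galois group. The bundle
$\Fo(\E^+)=\VR(-2n)\otimes_k\Fo(M')$ has no nonzero section. So the
generic fiber of $\E^+$ descends to a nonzero submodule of $N^\perp/N$ on
which $q_0$ vanishes, a contradiction. Therefore all the $n_i$ are~$0$.
It follows that $\E=\VR_C\otimes_FM_0$ with $M_0=\Gamma(\E)$, and
$q_0\in\Gamma(\VR_C\otimes\Fo(M_0))=\Fo(M_0)$.
\end{proof}

\section{Witt kernels and Brauer kernels}
\label{sec:kernels}

From now on the characteristic of $F$ is different from~$2$, and
quadratic forms are nonsingular. Unless otherwise stated, a
\emph{variety} is smooth, projective and geometrically integral.

\subsection{The definitions}

\begin{defis}
A variety $X$ over $F$ is \emph{universally excellent} if $E(X)/E$ is
excellent for every field extension $E/F$. Two varieties are
\emph{$2$-equivalent} if each has a closed point of odd degree over the
function field of the other. For a given $X$ we let $\Wk(E)$ be the
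kernel of $W(E)\to W(E(X))$, and $\Bk(E)$ the $2$-primary part of the
kernel of $\Br(E)\to\Br(E(X))$.
\end{defis}

Both notions are preserved by extension of the base field.
Two varieties are $2$-equivalent when there are correspondences of odd
multiplicity in both directions, so this is an equivalence relation.

\begin{lemma}
\label{lem:equiv}
If $X$ and $Y$ are $2$-equivalent, they have the same groups $\Wk(E)$ and
$\Bk(E)$, and $X$ is universally excellent if and only if $Y$ is.
\end{lemma}

\begin{proof}
The smooth variety $Y_{E(X)}$ has a point of odd degree. By
specialization at this point and Springer's theorem, anisotropic forms
over $E(X)$ stay anisotropic over $E(X\times Y)$. By specialization and
corestriction, nonzero $2$-primary Brauer classes stay nonzero. The same
holds with $X$ and $Y$ interchanged. This gives the first assertion. It
also shows that a form over $E$ is anisotropic over $E(X)$ if and only if
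it is so over $E(Y)$, and the second assertion follows.
\end{proof}

Let $\mathbf P$ be the Picard scheme of $X$. For every $F$-scheme $S$
there is an exact sequence, functorial in $S$,
\[
\Pic(X\times S)\to\mathbf P(S)\xrightarrow{\ \delta\ }
H^2(S,\mathbb G_m)\to H^2(X\times S,\mathbb G_m).
\]
Since $\Br(X_E)$ injects into $\Br(E(X))$, the group $\Bk(E)$ is the
$2$-primary part of $\delta(\mathbf P(E))$. Over an algebraically closed
field the reduced components of $\mathbf P$ are abelian varieties. So if
$Z$ is a geometrically rational variety over $E$, then
$\mathbf P(E(Z))=\mathbf P(E)$, and
\begin{equation}
\label{eq:rational}
\Bk(E)\to\Bk(E(Z))\quad\text{is surjective.}
\end{equation}
This applies to the Severi--Brauer variety $\SB(A)$ of a central simple
algebra $A$, and to the variety $\SB_2(A)$ of right ideals of reduced
dimension~$2$. Over the function field of $\SB_2(A)$ the index of $A$
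divides~$2$. The kernels of the Brauer group under extension to these two
function fields are generated by $[A]$ and $2[A]$ respectively (Amitsur,
Blanchet~\cite{Bla}).

\subsection{Quadratic extensions}

In the rest of this section $X$ is universally excellent. The form
$\varphi$ below is of the kind used by Izhboldin~\cite{Izh} for Pfister
quadrics.

\begin{lemma}
\label{lem:twist}
Let $K=E(\sqrt d)$ be a quadratic field extension of a field
$E\supset F$. Let $\pi=\qf1\perp\pi'$ be an $n$-fold Pfister form over
$E$, with $n\geq2$, such that $\pi_K\in\Wk(K)$. Put
$\varphi=\qf d\perp\pi'$. Then there is a form $\psi$ over $E$ with
$\dim\psi\leq2^n-2$ and $\varphi-\psi\in\Wk(E)$.
\end{lemma}

\begin{proof}
We have $\varphi_K\simeq\pi_K$, so $\varphi$ is hyperbolic over
$E(X)(\sqrt d)$. If $\varphi_{E(X)}$ were anisotropic, it would be the
product of $\pf d$ by a form of even dimension $2^{n-1}$, and its
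determinant would be trivial. But $\det\varphi=d$ is not a square in
$E(X)$. So $\varphi_{E(X)}$ is isotropic, and we take for $\psi$ a form
over $E$ that defines its anisotropic kernel.
\end{proof}

\begin{prop}
\label{prop:quad}
If $K/E$ is a quadratic extension and $\Bk(E)=0$, then $\Bk(K)=0$.
\end{prop}

\begin{proof}
Suppose $\beta\in\Bk(K)$ has order~$2$. Its corestriction lies in
$\Bk(E)=0$. By the restriction--corestriction exact sequence with
coefficients $\Z/2$, we have $\beta=[A]_K$ for an $E$-algebra $A$ of
exponent~$2$. Replace $E$ by the function field of $\SB_2(A)$. Then
$\Bk(E)$ is still zero by \eqref{eq:rational}, the class $\beta$ is still
nonzero, and we may take for $A$ a quaternion algebra.

Apply Lemma~\ref{lem:twist} to the norm form $\pi$ of $A$. The class
$\theta=\varphi-\psi\in\Wk(E)$ has trivial discriminant, because $E$ is
algebraically closed in $E(X)$. So $\psi$ is a binary form of
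discriminant $d$, and $\theta_K=\pi_K$. The Clifford invariant of
$\theta$ is thus an element of $\Bk(E)$ that restricts to $\beta$. This
is a contradiction.
\end{proof}

\subsection{Varieties that split no $2$-primary Brauer class}

We use the isomorphisms $e_n\colon I^n/I^{n+1}\to H^n(-,\Z/2)$, and the
fact that a Witt class lies in $I^n$ if and only if its degree, in the
sense of Knebusch's generic splitting theory, is at least $n$; see
\cite{OVV} and \cite[\S40]{EKM}. The following lemma is a case of the
zero-cycle version of the Amer--Brumer theorem of Colliot-Th\'el\`ene and
Levine~\cite{CL}; see also \cite{Vis}.

\begin{lemma}
\label{lem:generic}
If every closed point of $X$ has even degree, then $\Wk(E)\neq0$ for some
extension $E/F$.
\end{lemma}

\begin{proof}
After a Veronese embedding, $X\subset\mathbb P^n$ is the common zero set
of quadratic forms $f_1,\dots,f_m$. Let
$V\subset\mathbb P^n\times\mathbb A^m$ be defined by $f=\sum t_if_i=0$.
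The complement of $X\times\mathbb A^m$ in $V$ is a vector bundle of rank
$m-1$ over $\mathbb P^n\setminus X$. Hence $\CH_m(V)$ is generated by the
cycles $x\times\mathbb A^m$, for $x$ a closed point of $X$, and by the
intersection of $V$ with $\ell\times\mathbb A^m$, for $\ell$ a line. All
these cycles have even degree over $\mathbb A^m$. So the generic fiber of
$V\to\mathbb A^m$ has no rational point, which means that $f$ is
anisotropic over $E=F(t_1,\dots,t_m)$. It is isotropic over $E(X)$. If
$\psi$ is a form over $E$ defining its anisotropic kernel, then $f-\psi$
is a nonzero element of $\Wk(E)$.
\end{proof}

\begin{prop}
\label{prop:odd}
If $\Bk(E)=0$ for every extension $E/F$, then $X$ has a closed point of
odd degree.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:generic} we may consider the least degree
$r$ of a nonzero element of $\Wk(E)$, where $E$ runs over all extensions
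of $F$. Then
\begin{equation}
\label{eq:Ir}
\Wk(E)\subset I^r(E)\qquad\text{for all $E/F$.}
\end{equation}
The leading form of an element of degree $r$ is an anisotropic $r$-fold
Pfister form $\tau\in\Wk(k)$, over some extension $k/F$. We have
$r\geq2$ since $k$ is algebraically closed in $k(X)$, and $r\neq2$ since
$\Bk(k)=0$. So we may write $\tau=\rho\otimes\pf{b,c}$, where $\rho$ is an
$(r-2)$-fold Pfister form divisible by some $\pf a$.

With indeterminates $t$, $x$, $y$, put
\[
E=k(t,x,y),\quad d=at,\quad K=E(\sqrt d),\quad
u=b(x^2-t),\quad v=c(y^2-t),
\]
and let $\pi=\rho\otimes\pf{u,v}$. The field $K$ is purely transcendental
over $k$. Over $K$ the elements $t$ and $a$ have the same square class,
so $x^2-t$ and $y^2-t$ are values of $\pf a$, hence similarity factors of
$\rho$. Therefore $\pi_K\simeq\tau_K$. Let $\varphi$ and $\psi$ be given
by Lemma~\ref{lem:twist}, and let $\theta$ be the anisotropic kernel of
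$\varphi\perp-\psi$. Thus $\theta\in\Wk(E)$ and $\dim\theta<2^{r+1}$. The
form $\psi_K$ lies in $\Wk(K)$ and has dimension less than $2^r$. By
\eqref{eq:Ir} and the Arason--Pfister theorem it is hyperbolic, so
\begin{equation}
\label{eq:thetaK}
\theta_K=\tau_K\neq0\quad\text{in $W(K)$.}
\end{equation}

We claim that $\theta$ is similar to $\tau_E$. Let $w$ be a discrete
valuation of $E$ that is trivial on $k$, with residue field $\kappa$.
Since $X$ is smooth, $w$ extends to a valuation of $E(X)$ with the same
uniformizer and residue field $\kappa(X)$. So the second residue
$\partial_w\theta$ lies in $\Wk(\kappa)\subset I^r(\kappa)$, and the
residue $e_{r-1}(\partial_w\theta)$ of $e_r(\theta)$ is zero. The class
$e_r(\theta)$ is thus unramified. As $E/k$ is purely transcendental, it
comes from $H^r(k,\Z/2)$. This group injects into $H^r(K,\Z/2)$, so
\eqref{eq:thetaK} gives $e_r(\theta)=e_r(\tau_E)$. Over the function field
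of $\tau_E$, the form $\theta$ then lies in $I^{r+1}$, and it is
hyperbolic because of its dimension. Hence $\theta$ is a nonzero multiple
of $\tau_E$ of dimension less than $2^{r+1}$. This proves that
$\theta\simeq\lambda\tau_E$ for some $\lambda\in E^\times$.

In $W(E)$ we have $\varphi=\pi-\pf d$, whence
$\pi-\lambda\tau=\psi+\pf d$. The anisotropic kernel of
$\pi\perp-\lambda\tau$ therefore has dimension at most $2^r$. On the other
hand, $s=t-1$, $u$, $v$ form a regular system of parameters at the point
$t=x=y=1$, so $E$ embeds in $k((s))((u))((v))$. Consider the four residue
forms over $k((s))$ attached to the square classes $1$, $u$, $v$, $uv$.
For $\pi$, each of them is similar to $\rho$. For $\lambda\tau$, one is
similar to $\tau$ and the others are zero. Since $\rho$ and $\tau$ are
anisotropic over $k((s))$, the anisotropic kernel of
$\pi\perp-\lambda\tau$ has dimension at least
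\[
3\dim\rho+(\dim\tau-\dim\rho)=6\cdot2^{r-2}>2^r.
\]
This contradiction completes the proof.
\end{proof}

\subsection{The Picard variety}

Call a field \emph{$2$-special} if the degree of each of its finite
extensions is a power of~$2$. Such a field is perfect, and its finite
extensions are towers of quadratic extensions.

\begin{prop}
\label{prop:picard}
Assume $F$ is $2$-special. If $\Bk(k)=0$ for some extension $k/F$, then
$\Bk(E)=0$ for every extension $E/k$.
\end{prop}

\begin{proof}
Let $\ell\in\mathbf P(E)$. We must show that $\delta(\ell)$ has odd order.
Replace $F$ by its algebraic closure $F'$ in $E$, and $k$ by $F'k$. We
still have $\Bk(k)=0$, by Proposition~\ref{prop:quad} and passage to the
limit. Now $\ell$ lies in a geometrically connected component $T$ of
$\mathbf P_{\mathrm{red}}$. This component is a torsor under the abelian
variety $J=\mathbf P^0_{\mathrm{red}}$.

We first prove the following assertion.
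\begin{itemize}
\item[$(*)$] Let $M\supset F$ be a field with $\Bk(M)=0$. Let $S$ be a
$J_M$-torsor with an involution $\iota$, such that $(S,\iota)$ becomes
isomorphic to $(J,-1)$ over an algebraic closure. Then $\Bk(M(S))=0$.
\end{itemize}
We may assume $J\neq0$. Then $M(S)$ is a quadratic extension of the fixed
field $M_0$ of $\iota$. A point of $\mathbf P(M_0)$ is an
$\iota$-invariant rational map from $S$ to $\mathbf P$. Over an algebraic
closure it has the form $z\mapsto g(z)+p$, with $g$ an endomorphism of
$J$. Invariance gives $2g=0$, hence $g=0$. So
$\mathbf P(M_0)=\mathbf P(M)$ and $\Bk(M_0)=0$. Now $(*)$ follows from
Proposition~\ref{prop:quad}.

Let $T_j$ be the component of $\mathbf P_{\mathrm{red}}$ containing
$2^jT$. Its class in $H^1(F,J)$ is $2^j[T]$. Since $F$ is $2$-special,
$T_n\simeq J$ for some $n$, and $\Bk(k(T_n))=0$ by $(*)$. Suppose
$\Bk(k(T_{j+1}))=0$. Apply $(*)$ with $M=k(T_{j+1})$ to the generic fiber
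of the addition map $T_j\times T_j\to T_{j+1}$, the involution being the
exchange of the factors. We get $\Bk(k(T_j\times T_j))=0$. The Brauer
group of $k(T_j)$ injects into that of $k(T_j\times T_j)$, because $T_j$
has a rational point over $k(T_j)$. So $\Bk(k(T_j))=0$.

By descending induction, $\Bk(k(T))=0$. The image under $\delta$ of the
tautological point of $\mathbf P(T_k)$ is therefore an element of odd
order in $\Br(T_k)\subset\Br(k(T))$. Its pull-back along $\ell$ is
$\delta(\ell)$.
\end{proof}

\section{Universal excellence}
\label{sec:class}

\subsection{The classification}

\begin{lemma}
\label{lem:descent}
Let $X$ be a variety over $F$, and let $F'/F$ be a finite extension of odd
degree. If $X_{F'}$ is $2$-equivalent to a conic, then so is $X$.
\end{lemma}

\begin{proof}
Let $\gamma'\in\Br(F')$ be the class of the conic. Extensions of odd degree
affect neither $2$-equivalence nor the index of a class of exponent~$2$.
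So it suffices to find $\gamma\in\Br(F)$ with $2\gamma=0$ and
$\gamma_{F'}=\gamma'$. A purely inseparable extension does not change
$H^2(-,\Z/2)$, so we may assume $F'/F$ is separable. By
Lemma~\ref{lem:equiv}, for every $F$-embedding of $F'$ in a field $N$ the
image of $\gamma'$ generates $\Bk(N)$, a group of order at most~$2$. Hence
the two pull-backs of $\gamma'$ to $F'\otimes_FF'$ are equal. For
$\gamma=\cores_{F'/F}\gamma'$ this gives
$\gamma_{F'}=[F':F]\gamma'=\gamma'$.
\end{proof}

\begin{thm}
\label{thm:class}
A smooth projective geometrically integral variety $X$ over a field $F$ of
characteristic different from~$2$ is universally excellent if and only if
it is $2$-equivalent to a conic.
\end{thm}

\begin{proof}
The condition is sufficient by Arason's theorem and Lemma~\ref{lem:equiv}.
Assume $X$ is universally excellent. The field $F$ has a $2$-special
extension that is a union of finite extensions of odd degree. By
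Lemma~\ref{lem:descent} we may therefore assume that $F$ is $2$-special.

Let $k$ be the free composite of the function fields of Severi--Brauer
varieties representing all the elements of $\Bk(F)$. By
\eqref{eq:rational} and passage to the limit, $\Bk(k)=0$.
Propositions~\ref{prop:picard} and~\ref{prop:odd} show that $X_k$ has a
closed point of odd degree. The same is then true over the function field
of a finite product $Z=\SB(A_1)\times\dots\times\SB(A_n)$ with
$[A_i]\in\Bk(F)$. Since $Z$ has a point over $F(X)$, the varieties $X$ and
$Z$ are $2$-equivalent. Let $U$ be the finite $2$-group generated by the
$[A_i]$. A field extension gives $Z$ a point exactly when it kills $U$, so
the $2$-equivalence class of $Z$ depends only on $U$.

Suppose $U$ is not cyclic, and choose a subgroup $U_0$ with
$U/U_0\simeq(\Z/2)^2$. Extend scalars to the function field of a product
of Severi--Brauer varieties representing generators of $U_0$. The image of
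$U$ is then isomorphic to $(\Z/2)^2$, say with generators $[B_1]$ and
$[B_2]$. Extend scalars further to the function field of
$\SB_2(B_1)\times\SB_2(B_2)$. This is injective on Brauer groups, and
turns $[B_1]$ and $[B_2]$ into the classes of two nonisomorphic quaternion
division algebras. Now $X$ is $2$-equivalent to the product of their
conics. By Lemma~\ref{lem:equiv}, this contradicts
Theorem~\ref{thm:two} of the appendix.

So $U$ is cyclic, and $X$ is $2$-equivalent to $\SB(A)$ for an algebra $A$
whose index is a power of~$2$. By the main theorem of \cite{IK},
$\SB(A)$ is universally excellent only if $\ind A$ is not divisible by~$4$.
Hence $\ind A\leq2$, and $X$ is $2$-equivalent to a conic.
\end{proof}

\subsection{Curves and semisimple groups}

The \emph{period} of a curve $X$ is the least positive degree of a point
of $\mathbf P(F)$. It is the order of the torsor $\mathbf P^1$ of divisor
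classes of degree~$1$, and it equals~$1$ for a conic.

\begin{cor}
A curve is universally excellent if and only if its period is odd.
\end{cor}

\begin{proof}
If $X$ is $2$-equivalent to a conic $C$, then
$\mathbf P(F)=\mathbf P(F(C))$ contains a divisor class of odd degree.
Conversely, let $X$ have odd period and genus $g$. The torsor
$\mathbf P^1$ has a point over an extension of odd degree, so by
Lemma~\ref{lem:descent} we may assume there is $\ell\in\mathbf P(F)$ of
degree~$1$. The index of $\delta(g\ell)$ divides the Euler characteristic
of $g\ell$, which is~$1$. So $X$ has a divisor of degree $g$. It also has
one of degree $2g-2$, hence one of degree~$2$. Therefore $\delta(\ell)$,
which is split by every closed point of $X$, is the class of a conic $C$.
This conic has a point over $F(X)$, and over $F(C)$ the class $\ell$ is
that of a divisor of degree~$1$. So $X$ and $C$ are $2$-equivalent.
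\end{proof}

The last corollary shows that, up to $2$-equivalence, no other variety can
replace the conic in Theorem~\ref{thm:groups}.

\begin{cor}
Let $X$ be a variety over $F$. Suppose that for every extension $E/F$ and
every semisimple $E$-group $G$, the anisotropic kernel of $G_{E(X)}$ is
defined over $E$. Then $X$ is $2$-equivalent to a conic.
\end{cor}

\begin{proof}
Let $q$ be a form over $E$, and let $q_0$ be the anisotropic kernel of
$q_{E(X)}$. By Theorem~\ref{thm:class} it suffices to show that $q_0$ is
defined over $E$. Assume first that $\dim q$ is odd. If $\dim q_0=1$, then
$q_0$ is determined by the discriminant of $q$. Otherwise the anisotropic
kernel of $\SO(q)_{E(X)}$ is $\SO(q_0)$. An $E$-form of this group is
$\SO(\psi)$, for a form $\psi$ over $E$ such that $\psi_{E(X)}$ is similar
to $q_0$. After scaling $\psi$ so that the discriminants agree, we have
$\psi_{E(X)}\simeq q_0$. If $\dim q$ is even, apply this to $q\perp\qf s$
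over $E(s)$. The form $q_0\perp\qf s$ is then defined over $E(s)$, and
taking first residues at $s=0$ shows that $q_0$ is defined over $E$.
\end{proof}

We do not know exactly which varieties $2$-equivalent to a conic satisfy
the hypothesis of this corollary.

\section*{Appendix: Products of two conics}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{lemma}{0}

\begin{thm}
\label{thm:two}
Let $C_1$, $C_2$ be the conics of two nonisomorphic quaternion division
algebras $Q_1$, $Q_2$ over a field $F$ of characteristic different
from~$2$. Then $C_1\times C_2$ is not universally excellent.
\end{thm}

The strategy, which is to derive nonexcellence from torsion in a Chow
group of codimension~$2$, comes from \cite{IK}. Let $Q_3=(s_1,s_2)$ over
the rational function field $F_1=F(s_1,s_2)$, let $C_3$ be its conic, and
let $Y=C_1\times C_2\times C_3$ over $F_1$. For $I\subset\{1,2,3\}$ put
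$Q_I=\bigotimes_{i\in I}Q_i$. Call an extension $E/F_1$ \emph{admissible}
if every $Q_I$ has index at most~$2$ over $E$, while every closed point of
$Y_E$ has degree divisible by~$4$. Let $\overline Y$ denote $Y$ over an
algebraic closure of the field under consideration. Then
$\CH(\overline Y)=\Z[h_1,h_2,h_3]/(h_1^2,h_2^2,h_3^2)$, and we put
$h_I=\sum_{i\in I}h_i$.

\subsection{Admissible fields}

The first lemma uses Karpenko's method of generic varieties~\cite{Kar}.

\begin{lemma}
\label{lem:exist}
The function field $E_0$ of $Z=\prod_{|I|\geq2}\SB_2(Q_I)$ over $F_1$ is
admissible.
\end{lemma}

\begin{proof}
The condition on the indices is clear. Consider the subring
\[
R=\Z\oplus2\CH^1(\overline Y)\oplus2\CH^2(\overline Y)\oplus
4\CH^3(\overline Y)\subset\CH(\overline Y).
\]
It contains the image of $\CH(Y)$. In codimension~$1$ this holds because
the $[Q_i]$ are linearly independent in the $2$-torsion of $\Br(F_1)$. In
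codimension~$2$ it holds because a curve of odd degree over $C_i$ would
force the other two algebras to split over $F_1(C_i)$, contrary to
Amitsur's theorem. In codimension~$3$ it holds because
$\ind(Q_1\otimes Q_3)=4$.

Over $Y$ we have $Q_I\otimes\VR_Y\simeq\mathcal End(V_I)$, for a vector
bundle $V_I$ that is geometrically a sum of copies of $\VR(-h_I)$. So
$Y\times Z\to Y$ is a product of Grassmann bundles of planes in the $V_I$.
The ring $\CH(Y\times Z)$, and hence its quotient $\CH(Y_{E_0})$, is
generated by $\CH(Y)$ and the Chern classes of the tautological bundles
$S_I$. On $\overline Y$ the bundle $S_I$ becomes $\VR(-h_I)^{\oplus2}$. Its
Chern classes $-2h_I$ and $h_I^2$ lie in $R$. So the image of
$\CH(Y_{E_0})$ lies in $R$.
\end{proof}

\begin{lemma}
\label{lem:steps}
If $E$ is admissible, then so is $E(Z)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $Z$ is the affine quadric $\Nrd_{Q_i}(z)=c$, where
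$c\in E^\times$;
\item[(ii)] $Z$ is the projective quadric of an anisotropic form
$q\in I^3(E)$ that is not similar to a Pfister form.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every fiber of $Y_E\times Z\to Y_E$ is isomorphic to $\mathrm{SL}_2$
over the residue field, so its Chow groups vanish in positive codimension.
By localization and noetherian induction,
$\CH(Y_E)\to\CH(Y_E\times Z)$ is surjective. Hence so is
$\CH^3(Y_E)\to\CH^3(Y_{E(Z)})$.

(ii) Let $p_i$ be the form $z\mapsto z^2$ on the pure quaternions of
$Q_i$, and consider the $9$-dimensional form
\[
\Phi=p_1\perp t\,p_2\perp-(1+t)p_3\quad\text{over $E(t)$.}
\]
We claim that an extension $N/E$ is admissible if and only if $\Phi$ is
anisotropic over $N(t)$. By the Amer--Brumer theorem \cite[\S17]{EKM},
$\Phi$ is isotropic over $N(t)$ if and only if the system
$p_1(z_1)=p_2(z_2)=p_3(z_3)$ has a nonzero solution over $N$. Suppose it
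does, with common value $c$. If $c\neq0$, then $N(\sqrt c)$ splits all the
$Q_i$. If $c=0$, one of the $Q_i$ is split, and by Albert's theorem the
other two have a common splitting field of degree at most~$2$. In both
cases $N$ is not admissible. Conversely, if $N$ is not admissible, then
$Y$ has a point of degree at most~$2$ over some extension $N'/N$ of odd
degree. The $p_i$ represent a common nonzero value over $N'$. So $\Phi$ is
isotropic over $N'(t)$, hence over $N(t)$ by Springer's theorem. This
proves the claim.

Let $i_1$ denote the first Witt index. A theorem of Karpenko and
Merkurjev~\cite[Theorem~4.1]{KM} states that if $\Phi$ and $q$ are
anisotropic and $\Phi$ is isotropic over the function field of $q$, then
$\dim q-i_1(q)\leq\dim\Phi-i_1(\Phi)$. Here the right side is at most~$8$.
The anisotropic kernel of $q_{E(Z)}$ is a nonzero form in $I^3$, so
$\dim q-2i_1(q)\geq8$, and the left side is at least~$9$. Applying the
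theorem over $E(t)$, we find that $\Phi$ is anisotropic over $E(Z)(t)$.
\end{proof}

A union of a chain of admissible fields is admissible. Start from $E_0$
and iterate the two steps of Lemma~\ref{lem:steps} transfinitely, as in
Merkurjev's construction of fields of given $u$-invariant. We obtain an
admissible field $E$ with the following properties:
\begin{enumerate}
\item[(a)] the norm form $n_i$ of $Q_i$ represents every element of
$E^\times$, for $i=1,2,3$;
\item[(b)] every nonzero anisotropic form in $I^3(E)$ is similar to a
Pfister form.
\end{enumerate}
We fix this field, and show that $E(C_1\times C_2)/E$ is not excellent.

\subsection{Nonexcellence}

Peyre's theorem \cite[Theorem~4.1]{Pey} identifies the torsion subgroup of
$\CH^2(Y_E)$ with the quotient
\begin{equation}
\label{eq:peyre}
\ker\bigl(H^3(E,\mathbb Q/\Z(2))\to H^3(E(Y),\mathbb Q/\Z(2))\bigr)
\Big/\sum_{i=1}^3E^\times\cdot[Q_i].
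\end{equation}
The computation of torsion in the next proof is also due to Peyre.

\begin{lemma}
\label{lem:symbol}
There is an anisotropic $3$-fold Pfister form over $E$ that is hyperbolic
over $E(Y)$.
\end{lemma}

\begin{proof}
By Quillen's computation~\cite{Qui}, $K_0(Y_E)$ is the subgroup of
$K_0(\overline Y)$ spanned by the classes $\ind(Q_I)[\VR(-h_I)]$. Since $E$
is admissible, it contains $2\xi$, where $\xi=\prod_i(1-[\VR(-h_i)])$ is
the class of a point. The element $2\xi$ has rank zero and trivial
determinant, so it lies in the term $K^{(2)}$ of the filtration by
codimension of support. The term $K^{(3)}$ is generated by the classes of
closed points, so it is $4\Z\xi$ or $8\Z\xi$. Hence
$\CH^2(Y_E)\simeq K^{(2)}/K^{(3)}$ (see \cite[Example~15.3.6]{Ful})
contains an element of order~$2$.

By (a), the denominator in \eqref{eq:peyre} is zero. So some class
$u\in H^3(E,\mathbb Q/\Z(2))$ of order~$2$ vanishes over $E(Y)$. By the
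Merkurjev--Suslin theorem, the $2$-torsion of $H^3(-,\mathbb Q/\Z(2))$ is
$H^3(-,\Z/2)$. By (b), $u=e_3(\pi)$ for a $3$-fold Pfister form $\pi$,
and this form has the required properties.
\end{proof}

The last lemma is a special case of an argument of Elman, Lam and
Wadsworth~\cite{ELW}.

\begin{lemma}
\label{lem:ELW}
Let $M/E$ be an excellent extension, and let $\pi$ be a $3$-fold Pfister
form over $E$. If $\pi$ is hyperbolic over $M(C_i)$ for some $i$, then it
is hyperbolic over $M$.
\end{lemma}

\begin{proof}
Suppose $\pi_M$ is anisotropic. As it is hyperbolic over $M(C_i)$, we have
$\pi_M\simeq n_i\perp f\,n_i$ for some $f\in M^\times$. Thus $f\,n_i$ is the
anisotropic kernel of $(\pi\perp-n_i)_M$. By excellence it is defined over
$E$, so it represents some $c\in E^\times$. Then $f\,n_i\simeq c\,n_i$ over
$M$. But $n_i\perp c\,n_i$ is isotropic by (a), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
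Let $\pi$ be as in Lemma~\ref{lem:symbol}, and suppose
$E(C_1\times C_2)/E$ is excellent. Lemma~\ref{lem:ELW} with $i=3$ shows that
$\pi$ is hyperbolic over $E(C_1\times C_2)$. The extension $E(C_1)/E$ is
excellent, so the same lemma with $i=2$ shows that $\pi$ is hyperbolic over
$E(C_1)$. Finally, with $M=E$ and $i=1$, it shows that $\pi$ is hyperbolic
over $E$. This contradicts the choice of $\pi$.
\end{proof}

\end{document}
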